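\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{THEOREM}{Theorem}
\renewcommand\theTHEOREM{\Alph{THEOREM}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem*{remarks*}{Remarks}

\renewcommand\theenumi{\roman{enumi}}

\newcommand\C{{\mathbb C}}
\newcommand\Q{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\newcommand\PP{{\mathbb P}}
\newcommand\hA{{\hat A}}
\newcommand\hC{{\hat C}}
\newcommand\vp{\varpi}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\mult{mult}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\spec{Spec}
\DeclareMathOperator\proj{Proj}
\DeclareMathOperator\Bir{Bir}

\begin{document}

\title{The Kummer construction in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

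\begin{abstract}
Let $E$ be the elliptic curve with an automorphism $i$ of order four. The quotient $E^4/\langle i\rangle$ has trivial
canonical class, but $120$ of its singular points are terminal, and it has no crepant resolution. We prove that it is
nevertheless birational to a smooth projective Calabi--Yau fourfold. This fourfold is rigid, and $SL_4(\Z[i])$ acts on it
birationally. We also compute the Seshadri constants of all polarizations of $E^n$ for $n\le4$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $A$ be a complex abelian surface. Blowing up the sixteen singular points of $A/\pm1$ produces a K3 surface.
The same construction works in dimension three: if $\omega$ is a primitive cube root of unity, then blowing up the $27$
singular points of $(\C/\Z[\omega])^3/\langle\omega\rangle$ produces a rigid Calabi--Yau threefold
(\cite{Beauville,RoanYau}). By a \emph{Calabi--Yau manifold} we mean a smooth simply connected projective variety $X$
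with trivial canonical bundle and with $H^0(X,\Omega^p_X)=0$ for $0<p<\dim X$.

The next member of this series is
\begin{equation}
E^4/\langle i\rangle,\qquad E=\C/\Z[i].
\label{eq:quotient}
\end{equation}
It has sixteen singular points of type $\frac14(1,1,1,1)$, each of which is resolved crepantly by one blow-up.
It also has $120$ points of type $\frac12(1,1,1,1)$. These are terminal and $\Q$-factorial, so \eqref{eq:quotient} has no
crepant resolution. This obstacle is well known; it appears, for instance, in the recent work of D.~Burek on
Mordell--Weil ranks (\cite{Burek}).

Changing the group does not help. Suppose a finite group acts on an abelian variety freely in codimension two, and
the quotient has a Calabi--Yau resolution. K.~Oguiso showed that there are exactly two such quotients in dimension three
(\cite{Oguiso}), and C.~Gachet showed that there are none in dimension four (\cite{Gachet}).

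These results leave open the birational problem: is there a Calabi--Yau manifold of dimension at least four that is
\emph{birational} to such a quotient? For threefolds, nothing is gained by allowing birational maps, because flops preserve
smoothness (\cite{Kollar}). For fourfolds, a toric example of K.~Matsuki (\cite{Matsuki}) shows that a flop can remove a
singular point.

In this paper, we show that the answer is yes, already for the quotient \eqref{eq:quotient}. After the sixteen points
are blown up, every remaining singular point lies on rational curves that admit Matsuki's flop. We choose $120$ disjoint
curves of this kind, one through each singular point, in such a way that the result of flopping all of them is projective.
To our knowledge, no example was known in any dimension greater than three.

\begin{remarks*}
(i) Our fourfold does not map onto \eqref{eq:quotient} by a birational morphism, so there is no conflict with \cite{Gachet}.
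What we show is that the non-existence theorem of \cite{Gachet} does not extend from resolutions to birational models.

(ii) The main difficulty is projectivity. We need a nef divisor that has degree zero on the $120$ chosen curves and on no
other curve, and this is a question about Seshadri constants of $E^4$. We answer it using the values of the Hermite
constants in dimensions $4$, $6$, and $8$. In dimensions $4$ and $8$, the required inequality holds with no room to spare.

(iii) Among the quotients of abelian varieties by non-trivial groups of scalars, only one more can be birational to a Calabi--Yau
manifold, namely $(\C/\Z[\omega])^6/\langle-\omega\rangle$ (Proposition~\ref{pp:scalars}). We do not decide this case.
\end{remarks*}

\section{Main results}

We work over $\C$. Set $R=\Z[i]$, $\vp=1+i$, $E=\C/R$, and $G=R^\times=\langle i\rangle$.

\begin{THEOREM}
The quotient $E^4/G$ is birational to a Calabi--Yau manifold $X$ with
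$$h^{1,1}(X)=32,\qquad h^{2,1}(X)=h^{3,1}(X)=0,\qquad h^{2,2}(X)=172.$$
In particular, $X$ is rigid, and its Euler characteristic is $240$.
\label{th:main}
\end{THEOREM}

Let us describe $X$. A \emph{lattice} is a free $R$-module $\Lambda$ of finite rank $n$. Put $V=\Lambda\otimes_R\C$ and
$A=V/\Lambda\simeq E^n$. A primitive vector $v\in\Lambda$ defines an elliptic curve $E_v=\C v/Rv\subset A$. The fixed locus
of $G$ on $A$ is
$$F=A[\vp]=\vp^{-1}\Lambda/\Lambda;$$
it consists of $2^n$ points. The other points of $A[2]$ have stabilizer $\pm1$, and $G$ acts freely outside $A[2]$.

By a \emph{form} on $\Lambda$ we mean a positive definite Hermitian form $H$ on $V$, and we write $H(v)$ for $H(v,v)$. The form is
\emph{rational} if its Gram matrix in a basis of $\Lambda$ has entries in $\Q(i)$. Denote the determinant of this matrix by
$\det H$, and the least value of $H$ on $\Lambda-\{0\}$ by $\min H$. The vectors at which this value is attained are the
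\emph{minimal vectors}. They are primitive, and they come in $G$-orbits, which we call \emph{minimal lines}. Since
$i\equiv1\pmod\vp$, a minimal line has a well-defined non-zero class in $\Lambda/\vp\Lambda\simeq(\Z/2)^n$.

\begin{definition*}
A form is \emph{separated} if distinct minimal lines have distinct classes in $\Lambda/\vp\Lambda$.
\end{definition*}

Suppose now that $n=4$. Let $\hA\to A$ be the blow-up of $F$, let $\Delta\subset\hA$ be the exceptional divisor, and set
$$Z=\hA/G.$$
Along $\Delta$, the group $G$ acts by reflections. Hence $Z$ is smooth along the image $D\subset Z$ of $\Delta$, and $D$ is a
disjoint union of sixteen copies of $\PP^3$. The singularities of $Z$ are the $120$ points of $(A[2]-F)/G$, each of type
$\C^4/\pm1$. The holomorphic volume form of $A$ is $G$-invariant and vanishes to order three along $\Delta$, so it descends to a nowhere
vanishing form on the smooth locus of $Z$. Thus $Z$ is terminal and $K_Z=0$.

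For $p\in F$, the curve $C=p+E_v$ is $G$-stable. Let $\hC\subset\hA$ be its strict transform, and put
$\Gamma_{p,v}=\hC/G\subset Z$. This is a rational curve.

\begin{THEOREM}
Let $H$ be a separated rational form with $r$ minimal lines on a lattice of rank four.
\begin{enumerate}
\item As $p$ runs over $F$ and $v$ over the minimal vectors, we obtain $8r$ pairwise disjoint curves $\Gamma_{p,v}$. Each of them
contains exactly one singular point of $Z$.\label{th:flop1}

\item There are birational morphisms of normal projective varieties
$$Z\to W\leftarrow X_H.$$
The first contracts these curves to $8r$ points. The second contracts $8r$ copies of $\PP^2$ to the same points. Both are
isomorphisms over the rest of $W$.\label{th:flop2}

\item $X_H$ is smooth along these planes, and each plane has normal bundle $O(-1)\oplus O(-2)$. In particular, $X_H$ has
exactly $120-8r$ singular points.\label{th:flop3}
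\end{enumerate}
\label{th:flop}
\end{THEOREM}

Clearly $r\le15$. In Proposition~\ref{pp:form}, we write down a form with $r=15$; the manifold of Theorem~\ref{th:main} is the
corresponding $X_H$.

The estimate behind Theorem~\ref{th:flop} also computes Seshadri constants. Recall that the Seshadri constant of an ample line
bundle $L$ on an abelian variety is the infimum of $(L\cdot C)/\mult_0C$ over the irreducible curves $C$ through the origin.

\begin{THEOREM}
Let $L$ be an ample line bundle on $E^n$, where $n\le4$. The Seshadri constant of $L$ equals the least degree of $L$ on an
elliptic curve in $E^n$.
\label{th:seshadri}
\end{THEOREM}

\begin{remark*}
For $n=2$, Theorem~\ref{th:seshadri} is due to T.~Bauer and C.~Schulz (\cite{BauerSchulz}).
\end{remark*}

In Section~\ref{sc:applications}, we derive two consequences. The first concerns the birational geometry of $X$.

\begin{THEOREM}
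\begin{enumerate}
\item The group $\Bir(X)$ contains $GL_4(\Z[i])/G$. It contains a subgroup $\Z^3$ all of whose non-trivial elements have first
dynamical degree greater than one.\label{th:bir1}

\item There is a rational map $X\dashrightarrow\PP^1$ whose general fiber is birational to $E^3$. It does not become a morphism
on any Calabi--Yau manifold birational to $X$.\label{th:bir2}
\end{enumerate}
\label{th:bir}
\end{THEOREM}

\begin{remark*}
For biregular automorphisms of a compact K\"ahler manifold of dimension $n$, a free abelian group of positive entropy has rank at
most $n-1$ (\cite{DinhSibony}). Biregular actions of lattices in simple Lie groups of real rank $n-1$ are studied in
\cite{CantatZeghib}, where they lead to quotients of tori by scalars. Theorem~\ref{th:bir}\eqref{th:bir1} realizes both of these
ranks by birational transformations of a Calabi--Yau fourfold.
\end{remark*}

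The second consequence is an analogue, for abelian threefolds, of Kodaira's fiber $I_0^*$. (See \cite{Kim} for recent work on
Kodaira-type classification in higher dimensions.)

\begin{THEOREM}
There is a projective morphism from a smooth fourfold with trivial canonical bundle onto a disk such that the fibers over the
punctured disk are isomorphic to $E^3$ and the monodromy group is $G$. Its central fiber has one component of multiplicity four and eight
components of multiplicity one.
\label{th:degeneration}
\end{THEOREM}

\section{Hermitian lattices}

We use two classical facts about Euclidean lattices of rank $d$. First, the minimal norm is at most $\gamma_d\cdot\det^{1/d}$,
where $\det$ is the Gram determinant and the Hermite constants satisfy
\begin{equation}
\gamma_4=\sqrt2,\qquad\gamma_6=(64/3)^{1/6},\qquad\gamma_8=2.
\label{eq:hermite}
\end{equation}
The first value is due to Korkine and Zolotarev, and the other two to Blichfeldt (\cite{Blichfeldt}). Second, a lattice that
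attains this bound is perfect, and therefore has at least $d(d+1)$ minimal vectors. See \cite[Chapters 3 and 6]{Martinet}.

\begin{proposition}
Let $H$ be a form on a lattice $\Lambda$ of rank $n\le4$.
\begin{enumerate}
\item $\min H\le\sqrt n\,(\det H)^{1/n}$.\label{pp:hermite1}

\item Suppose $H$ is separated, and let $H'$ be its restriction to a saturated sublattice $\Lambda'$ of rank $k\ge2$. Then
$\min H<\sqrt k\,(\det H')^{1/k}$.\label{pp:hermite2}
\end{enumerate}
\label{pp:hermite}
\end{proposition}
\begin{proof}
For $n=1$, we have $\min H=\det H$. In general, $\Lambda$ is a Euclidean lattice of rank $2n$ with Gram determinant $(\det H)^2$.
By \eqref{eq:hermite}, $\gamma_{2n}\le\sqrt n$ for $n=2,3,4$, and the inequality is strict for $n=3$. This proves
\eqref{pp:hermite1}.

In \eqref{pp:hermite2}, we have $\min H\le\min H'\le\sqrt k\,(\det H')^{1/k}$. Suppose both are equalities. Then $k$ is $2$ or $4$, and
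$\Lambda'$ attains the Hermite bound. So $\Lambda'$ contains at least $20$ (resp.\ $72$) minimal vectors of $H$. But
$\Lambda'/\vp\Lambda'$ has only $2^k-1$ non-zero elements, and $H$ is separated. Hence $\Lambda'$ contains at most $12$ (resp.\ $60$) minimal
vectors, a contradiction.
\end{proof}

\begin{corollary}
Let $H$ be a separated form on a lattice $\Lambda$ of rank at most four. Any two non-proportional minimal vectors $v,v'$ can be
completed to a basis of $\Lambda$.
\label{co:basis}
\end{corollary}
\begin{proof}
Let $\Lambda'$ be the saturation of $Rv+Rv'$, and let $\delta\in R$ be the determinant of $(v,v')$ in a basis of $\Lambda'$. The Gram
determinant of $(v,v')$ equals $|\delta|^2\det H'$, and it is at most $(\min H)^2$. By
Proposition~\ref{pp:hermite}\eqref{pp:hermite2}, $|\delta|^2<2$. Thus $\delta$ is a unit.
\end{proof}

\begin{proposition}
There is a separated rational form with $15$ minimal lines on a lattice of rank four. There is also a separated rational form with
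$7$ minimal lines on a lattice of rank three.
\label{pp:form}
\end{proposition}
\begin{proof}
We perturb the lattice $E_8$. Equip $\C^2$ and $\C^2\otimes\C^2$ with the standard Hermitian products, and set
$$M=\{(x,y)\in R^2:x\equiv y\bmod\vp\},\qquad\Lambda=M\otimes_RM.$$
The vectors $e_1=(1,1)$ and $e_2=(\vp,0)$ form a basis of $M$. Their Gram matrix has entries in $\vp R$, diagonal entries $2$, and
determinant $2$. It follows that $\frac12\|\cdot\|^2$ makes $\Lambda$ an even unimodular Euclidean lattice of rank eight, that is,
$E_8$. Hence $\Lambda$ has $240$ vectors with $\|v\|^2=4$, and $\|v\|^2\ge8$ for all other non-zero vectors. The $240$ vectors form $60$
orbits of $G$; call them the \emph{root lines}.

Let us list the root lines. Consider the Pauli matrices
$$\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\sigma_2=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\qquad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$
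To a non-zero vector $v\in\C^2\otimes\C^2$ we attach two real vectors $\alpha,\beta$ and a real $3\times3$ matrix $T$:
$$\alpha_k=\frac{\langle(\sigma_k\otimes1)v,v\rangle}{\|v\|^2},\qquad
\beta_l=\frac{\langle(1\otimes\sigma_l)v,v\rangle}{\|v\|^2},\qquad
T_{kl}=\frac{\langle(\sigma_k\otimes\sigma_l)v,v\rangle}{\|v\|^2}.$$
There are two kinds of root lines.

(a) The six vectors $(1,\pm1)$, $(1,\pm i)$, $(\vp,0)$, $(0,\vp)$ of $M$ are eigenvectors of the Pauli matrices. Their tensor
products give $36$ root lines, indexed by $k,l\in\{1,2,3\}$ and two signs $\epsilon,\epsilon'$. The only non-zero entries of
$\alpha,\beta,T$ are
$$\alpha_k=\epsilon,\qquad\beta_l=\epsilon',\qquad T_{kl}=\epsilon\epsilon'.$$

(b) The vector $v_0=e_1\otimes e_2-e_2\otimes e_1$ has $\|v_0\|^2=4$, $\alpha=\beta=0$, and $T=-1$. The unitary matrices
$$\begin{pmatrix}1&0\\0&i\end{pmatrix},\qquad\frac1\vp\begin{pmatrix}1&1\\1&-1\end{pmatrix}$$
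preserve $M$. By conjugation, the group they generate acts on the real span of the $\sigma_k$ through all $24$ signed permutation
matrices of determinant $1$. Applying this group to the first factor of $v_0$, we obtain $24$ root lines. They have
$\alpha=\beta=0$, and $T$ runs over the signed permutation matrices of determinant $-1$.

The triples $(\alpha,\beta,T)$ are distinct, so we have found all $60$ root lines. Define the \emph{type} of a root line to be the
set of positions of the non-zero entries of $T$. There are $9+6=15$ types, with four lines of each type.

We claim that two root lines have the same class in $\Lambda/\vp\Lambda$ if and only if they have the same type. The matrices
$\sigma_k$ preserve $M$ and act trivially on $M/\vp M$. So the operators $\sigma_k\otimes1$ and $1\otimes\sigma_l$ act trivially on
$\Lambda/\vp\Lambda$. The group they generate permutes the four lines of each type transitively. Hence these four lines have the
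same class. It remains to show that a class contains at most four root lines. Let $v,v'$ lie on distinct root lines of the same class. For every
$u\in G$, the vector $v-uv'$ is a non-zero element of $\vp\Lambda$, so $\|v-uv'\|^2\ge8$. This means that
$\operatorname{Re}\langle v,uv'\rangle\le0$ for all $u\in G$, and so $v\perp v'$. The claim follows.

Now put $S=\sigma_1+\sigma_2+\sigma_3$ and
\begin{equation}
B=4+3\sigma_3\otimes1+(\sigma_1+\sigma_2)\otimes1+1\otimes S-2(\sigma_1+\sigma_2)\otimes S.
\label{eq:B}
\end{equation}
On the root lines,
$$\frac{\langle Bv,v\rangle}{\|v\|^2}=
\begin{cases}
4+\epsilon+\epsilon'-2\epsilon\epsilon'&\text{in case (a) with }k=1,2,\\
4+3\epsilon+\epsilon'&\text{in case (a) with }k=3,\\
4-2(\epsilon_1+\epsilon_2)&\text{in case (b)},
\end{cases}$$
where $\epsilon_k$ is the non-zero entry in the $k$-th row of $T$. These values are non-negative. In case (a), they vanish exactly
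when $\epsilon=\epsilon'=-1$. In case (b), they vanish exactly when $\epsilon_1=\epsilon_2=1$, and then $\epsilon_3$ is determined by the type, because
$\det T=-1$. Thus $\langle Bv,v\rangle$ vanishes on exactly one root line of each type.

Consider the rational Hermitian form
$$H(v)=32\|v\|^2+\langle Bv,v\rangle.$$
The operator norm of $B$ is at most $7+\sqrt2+\sqrt3+2\sqrt6<16$. So $H$ is positive definite, and $H(v)>128$ whenever $\|v\|^2\ge8$.
Therefore $\min H=128$, and the minimal lines are the $15$ root lines just found. By the claim, $H$ is separated.

For the second statement, restrict $H$ to the symmetric tensors in $\Lambda$, which form a saturated sublattice of rank three. The
transposition of the two factors equals $\frac12(1+\sum_k\sigma_k\otimes\sigma_k)$, so $v$ is symmetric if and only if $\tr T=1$. Seven of
the minimal lines satisfy this condition: the three of kind (a) with $k=l$, the one with $T=\operatorname{diag}(1,1,-1)$, and the
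three for which $T$ is the matrix of a transposition.
\end{proof}

\begin{remark*}
The description of $E_8$ as a tensor square is standard; see \cite{NRS}. In quantum information theory, the root lines are known as
the two-qubit stabilizer states. Formula \eqref{eq:B} defines a face of their convex hull, a polytope whose facets were computed
in \cite{Reichardt}. We do not use that computation.
\end{remark*}

\section{Curves on powers of $E$}

Let $\Lambda$ be a lattice of rank $n\le4$, and put $\Lambda^*=\Hom_R(\Lambda,R)$. Every $w\in\Lambda^*$ defines a homomorphism
$w:A\to E$. We identify a Hermitian form $\sum c_j|w_j|^2$ on $V$ with the cohomology class of
$\frac i2\sum c_j\,dw_j\wedge d\overline w_j$. Since $E$ has area one, $|w|^2$ is the class of the $G$-invariant divisor $w^{-1}(0)$
for every non-zero $w\in\Lambda^*$. A rational form is a $\Q$-linear combination of such $|w|^2$, so it is the class of a $G$-invariant
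$\Q$-divisor. With this normalization,
$$H\cdot E_v=H(v),\qquad H^n=n!\,\det H.$$

For an irreducible curve $C\subset A$, let $d(C)$ be the least degree of a non-constant map $C\to E$ of the form $w|_C$ with
$w\in\Lambda^*$. On a branch of $C$, the ramification index of $w$ is at least the multiplicity of the branch. Also, $w$ maps $F$ into
the two-point set $E[\vp]$. Therefore,
\begin{equation}
\mult_0C\le d(C),\qquad\sum_{p\in F}\mult_pC\le2d(C).
\label{eq:mult}
\end{equation}

\begin{proposition}
For every form $H$ on $\Lambda$ and every irreducible curve $C\subset A$,
$$H\cdot C\ge d(C)\min H.$$
If $H$ is separated, equality holds only when $C$ is a translate of $E_v$ for a minimal vector $v$.
\label{pp:curves}
\end{proposition}
\begin{proof}
Let $V'/\Lambda'\subset A$ be the abelian subvariety generated by $C-C$, and let $k$ be its dimension. Then $V'$ is spanned by the
tangent lines of $C$, and $\Lambda'=\Lambda\cap V'$ is a saturated $R$-submodule of rank $k$. Denote by $H'$ the restriction of $H$ to
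$V'$. The formula
$$q(w)=\frac i2\int_Cdw\wedge d\overline w$$
defines a positive definite Hermitian form on $(V')^*$. Every element of $(\Lambda')^*$ extends to some $w\in\Lambda^*$, and $q(w)$ is
the degree of $w|_C$. So $q$ is a form on $(\Lambda')^*$ with $\min q=d(C)$.

Choose coordinates $w_1,\dots,w_k$ on $V'$ that are orthogonal for $q$ and satisfy $H'=\sum|w_j|^2$. Then
$$H\cdot C=\sum_jq(w_j),\qquad\prod_jq(w_j)=\det H'\cdot\det q.$$
By the inequality of arithmetic and geometric means and Proposition~\ref{pp:hermite}\eqref{pp:hermite1},
$$H\cdot C\ge\sqrt k\,(\det H')^{1/k}\cdot\sqrt k\,(\det q)^{1/k}\ge\min H\cdot\min q.$$
If $H$ is separated and $k\ge2$, the last inequality is strict by Proposition~\ref{pp:hermite}\eqref{pp:hermite2}. If $k=1$, then
$C$ is a translate of some $E_v$, and we have $d(C)=1$ and $H\cdot C=H(v)$.
\end{proof}

\begin{remark*}
Lower bounds for the trace pairing of two positive forms in terms of their minima are a classical subject; compare \cite{BarnesCohn}.
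\end{remark*}

\begin{proof}[Proof of Theorem~\ref{th:seshadri}]
The class of $L$ is a form $H$. The elliptic curves in $A$ are the translates of the curves $E_v$, so their least degree is
$\min H$. This bounds the Seshadri constant from above. The opposite bound follows from Proposition~\ref{pp:curves} and
\eqref{eq:mult}.
\end{proof}

\begin{corollary}
Let $H$ be a separated form on a lattice of rank four, and put $m=\min H$. The class
$$L=2H-m\Delta$$
on $\hA$ is nef, and $L^4>0$. The irreducible curves on which $L$ has degree zero are exactly the strict transforms of the curves $p+E_v$,
where $p\in F$ and $v$ is minimal.
\label{co:nef}
\end{corollary}
\begin{proof}
The class $L$ is positive on the curves contained in $\Delta$. For the strict transform of a curve $C\subset A$, Proposition~\ref{pp:curves}
and \eqref{eq:mult} give
$$L\cdot\hC=2H\cdot C-m\sum_{p\in F}\mult_pC\ge2\bigl(H\cdot C-m\,d(C)\bigr)\ge0.$$
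If $L\cdot\hC=0$, then $C$ meets $F$ and is a translate of $E_v$ with $v$ minimal. Conversely, such a curve contains exactly two points
of $F$, so $L\cdot\hC=0$. Finally, $\det H\ge m^4/16$ by Proposition~\ref{pp:hermite}, and hence
$L^4=16(24\det H-m^4)>0$.
\end{proof}

\section{The flop}

Let us recall Matsuki's flop (\cite{Matsuki}). Let $\C^\times$ act on $\C^5$, with coordinates $a,b,x_1,x_2,x_3$, by the weights
$(1,2,-1,-1,-1)$. Denote by $P_j$ the space of polynomials of weight $j$, and set
$$N=\{(a,b)\ne0\}/\C^\times,\qquad N^+=\{x\ne0\}/\C^\times,\qquad N_0=\spec P_0.$$
The ring $P_0$ is normal, and it is generated by the monomials $ax_k$ and $bx_kx_l$. The natural maps
$$N\to N_0\leftarrow N^+$$
are projective, and they are isomorphisms away from the origin of $N_0$. The fiber of $N$ over the origin is the rational curve $\{x=0\}$. It
contains the only singular point of $N$, which has type $\C^4/\pm1$. The variety $N^+$ is the total space of
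$O(-1)\oplus O(-2)$ over $\PP^2$, and its fiber over the origin is the zero section.

\begin{proposition}
Let $p\in F$, and let $v$ be a primitive vector in a lattice of rank four. An analytic neighborhood of $\Gamma_{p,v}$ in $Z$ is
isomorphic to an analytic neighborhood of $\{x=0\}$ in $N$. The isomorphism takes $\Gamma_{p,v}$ to $\{x=0\}$ and $D$ to the divisor
$b(a^2+b)=0$.
\label{pp:local}
\end{proposition}
\begin{proof}
Translation by $p$ commutes with $G$, and $v$ can be completed to a basis. So we may replace $A$ by $E\times\C^3$ with the diagonal
action of $G$, the curve $C$ by $E\times0$, and $F$ by $E[\vp]\times0$. Let $y_1,y_2,y_3$ be the coordinates on $\C^3$. Blow up the two
points of $E[\vp]\times0$ and remove the strict transform of $E[\vp]\times\C^3$. The result $U$ is a $G$-stable open neighborhood of
$\hC$ in the blow-up. We show that $U/G\simeq N$.

Write $E$ as the curve $\eta^2=\xi^3-\xi$, with $i$ acting by $(\xi,\eta)\mapsto(-\xi,i\eta)$. The function
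\begin{equation}
\tau=\xi^2-1
\label{eq:tau}
\end{equation}
identifies $E/G$ with $\PP^1$. The two points of $E[\vp]$ lie over $\tau=\infty$ and $\tau=-1$. The other two points of $E[2]$ are
$(\pm1,0)$, and they lie over $\tau=0$.

The function $\eta/\xi$ has simple poles at the points of $E[\vp]$, simple zeros at $(\pm1,0)$, and no other zeros or poles. The
automorphism $i$ multiplies it by $-i$. Therefore the functions $u_k=\eta y_k/\xi$ are $G$-invariant, and they identify the part of
$U$ where $\tau\ne0$ with $(E-\{(\pm1,0)\})\times\C^3$. Hence
$$(a,b,x)=(1,\tau^{-1},u)$$
is an isomorphism from the part of $U/G$ where $\tau\ne0$ onto the part of $N$ where $a\ne0$.

Near $(1,0)\in E$, choose a square root of $\xi$. Then $a=\eta/\sqrt\xi$ and $x_k=y_k/\sqrt\xi$ are coordinates on $U$, and the
stabilizer $\pm1$ acts by changing all their signs. So $(a,1,x)$ identifies $U/G$ with $N$ over a neighborhood of $\tau=0$. The two
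identifications agree, because $a^2=\tau$ and $ax_k=u_k$.

Finally, $D$ consists of the fibers over $\tau=\infty$ and $\tau=-1$. Since $\tau=a^2/b$ on $N$, these are $b=0$ and $a^2+b=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:flop}]
Let $v$ be minimal. Since $F\cap E_v$ has two elements, there are eight curves $p+E_v$ with $p\in F$, and they are disjoint. Each of them
contains four points of $A[2]$. Two of these lie in $F$, and the other two form a $G$-orbit. So $\Gamma_{p,v}$ contains exactly one
singular point of $Z$.

Let $v'$ be a minimal vector not proportional to $v$, and suppose that $z$ lies on both $p+E_v$ and $p'+E_{v'}$. Then
$\vp z\in E_v\cap E_{v'}$, which is zero by Corollary~\ref{co:basis}. Thus $z\in F$. The two curves have different tangent lines at $z$, so
their strict transforms are disjoint. Since the strict transforms are $G$-stable, their images in $Z$ are disjoint as well. This proves
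\eqref{th:flop1}.

The class $L$ of Corollary~\ref{co:nef} is represented by a $G$-invariant $\Q$-divisor. So it is the pullback of a nef and big
$\Q$-Cartier divisor on $Z$. Recall that $Z$ is terminal and $K_Z=0$. By the Basepoint-Free Theorem (\cite[Theorem~3.3]{KM}), this
divisor is semiample. It defines a birational morphism $c:Z\to W$ onto a normal projective variety, which contracts exactly the curves
of degree zero. By Corollary~\ref{co:nef} and \eqref{th:flop1}, the non-trivial fibers of $c$ are the $8r$ curves $\Gamma_{p,v}$.

Let $I\subset O_W$ be the ideal sheaf of the reduced divisor $c(D)$, and let $X_H\to W$ be the blow-up of $I$. Then $X_H$ is projective.
Away from the $8r$ points $c(\Gamma_{p,v})$, the divisor $c(D)$ is Cartier, so the blow-up changes nothing.

It remains to describe $X_H$ over one of these points. Since $c_*O_Z=O_W$, Proposition~\ref{pp:local} identifies the analytic germ of
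$W$ at this point with the germ of $N_0$ at the origin. Under this identification,
$$I=b(a^2+b)\cdot P_{-4}.$$
For $j\ge0$, the $P_0$-module $P_{-j}$ is generated by the monomials of degree $j$ in $x$. Hence the Rees algebra of $I$ is isomorphic to
$\bigoplus_{j\ge0}P_{-4j}$, and the blow-up is
$$\proj\bigoplus_{j\ge0}P_{-4j}=N^+.$$
This proves \eqref{th:flop2} and \eqref{th:flop3}.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}

Let $H$ be the form with $15$ minimal lines given by Proposition~\ref{pp:form}, and put $X=X_H$. By Theorem~\ref{th:flop}, $X$ is a smooth
projective fourfold birational to $E^4/G$. The complement of $120$ planes in $X$ is isomorphic to the complement of $120$ curves in
$Z$. The planes have codimension two, so $K_X$ is trivial.

Let us compute the Hodge numbers. The rational cohomology of $Z$ is $H^\bullet(\hA,\Q)^G$. The generator $i$ acts on $H^{p,q}(A)$ by $i^{p-q}$.
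So the invariant part of $H^\bullet(A)$ consists of $H^{4,0}$, $H^{0,4}$, and the spaces $H^{p,p}$, whose dimensions are $1,16,36,16,1$. The
blow-up adds sixteen invariant classes of type $(p,p)$ for each of $p=1,2,3$. Passing from $Z$ to $X$ replaces $120$ copies of $\PP^1$ by
copies of $\PP^2$, which adds $120(uv)^2$ to the Hodge--Deligne polynomial. Therefore the Hodge--Deligne polynomial of $X$ is
$$1+32uv+172(uv)^2+32(uv)^3+(uv)^4+u^4+v^4.$$
Since $X$ is smooth and projective, this determines its Hodge numbers. In particular, $H^0(X,\Omega_X^p)=0$ for $p=1,2,3$, and
$H^1(X,T_X)\simeq H^1(X,\Omega^3_X)=0$.

It remains to show that $X$ is simply connected. Removing a subvariety of codimension at least two from a smooth variety does not change
its fundamental group. So $\pi_1(X)=\pi_1(Z^0)$, where $Z^0$ is the smooth locus of $Z$. The variety $Z^0-D=(A-A[2])/G$ has
universal cover $V-\frac12\Lambda$ and fundamental group $\Lambda\rtimes G$. The group $\pi_1(Z^0)$ is its quotient by the normal subgroup
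generated by the small loops around $D$. These loops correspond to the rotations
$$\rho_p:z\mapsto p+i(z-p),\qquad p\in\vp^{-1}\Lambda.$$
Now $\rho_0$ generates $G$, and $\rho_p\rho_0^{-1}$ is the translation by $(1-i)p$, which is an arbitrary element of $\Lambda$. Hence
$\pi_1(X)$ is trivial. \qed

\begin{remark*}
The Hodge numbers of a Calabi--Yau fourfold satisfy
$$h^{2,2}=2(22+2h^{1,1}+2h^{3,1}-h^{2,1}).$$
The singular variety $Z$ has $h^{2,2}=52$, which is $120$ less than this formula requires. The difference is supplied by the $120$ planes.
\end{remark*}

Let us now see which quotients by scalars remain.

\begin{proposition}
Suppose the group $\mu_d$ of $d$-th roots of unity, $d\ge2$, acts by scalars on an abelian variety $Y$ of dimension $n>0$. If
$Y/\mu_d$ is birational to a Calabi--Yau manifold, then $n=d\in\{2,3,4,6\}$.
\label{pp:scalars}
\end{proposition}
\begin{proof}
Let $\zeta$ generate $\mu_d$. Its trace on $H_1(Y,\Z)$ is $n(\zeta+\overline\zeta)$. This is an integer, so $d\in\{2,3,4,6\}$. The volume form of $Y$ must be
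invariant, so $d$ divides $n$.

Suppose $n>d$. By the Reid--Tai criterion, $Y/\mu_d$ is terminal. It is also singular and $\Q$-factorial. A birational map between
terminal projective varieties with trivial canonical class is an isomorphism in codimension one (\cite[Section~3.8]{KM}). So an ample
divisor on the Calabi--Yau manifold gives a big divisor on $Y/\mu_d$ with the same section ring. This divisor is ample, because big divisors on $Y$ are ample.
The two varieties are therefore isomorphic, which is impossible.
\end{proof}

For $d=3,4,6$, the ring $\Z[\zeta]$ is a principal ideal domain, so $Y\simeq(\C/\Z[\zeta])^d$. The cases $d=2,3$ are classical, and $d=4$ is Theorem~\ref{th:main}.

\section{Birational automorphisms and abelian fibrations}\label{sc:applications}

Choose a decomposition $\Lambda=\Lambda'\oplus R$, so that $A=A'\times E$ with $A'\simeq E^3$. The second projection and the function
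\eqref{eq:tau} give a morphism
$$\phi:Z\to E/G=\PP^1.$$
Away from $\tau=0,-1,\infty$, it is a fiber bundle with fiber $A'$. It has a section, which comes from $0\times E$. The fiber over $\tau=0$
is twice a prime divisor. The fiber over $\tau=\infty$ consists of the image of the strict transform of $A'\times0$, with multiplicity
four, and of eight components of $D$, with multiplicity one.

\begin{proof}[Proof of Theorem~\ref{th:bir}]
The group $GL_4(R)$ acts on $A$ and commutes with $G$. The kernel of the induced action on $A/G$ is $G$. This gives the embedding into
$\Bir(X)$.

The totally positive units of a totally real quartic field form a group $\Z^3$. Its action on the ring of integers embeds it into
$SL_4(\Z)$, and every non-trivial element has an eigenvalue greater than one. In particular, this group meets $G$ trivially. The first dynamical degree of a matrix acting on $A$ is
the square of its spectral radius. Dynamical degrees are preserved by equivariant dominant generically finite maps (\cite{DinhNguyen}), so
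the dynamical degree on $X$ is the same. This proves \eqref{th:bir1}.

For \eqref{th:bir2}, take the rational map induced by $\phi$. Suppose that it is a morphism on a Calabi--Yau manifold $X'$ birational to
$Z$. As in Proposition~\ref{pp:scalars}, $X'$ and $Z$ are isomorphic in codimension one. So the fiber of $X'$ over $\tau=0$ is twice a
divisor, and this divisor is Cartier because $X'$ is smooth. Hence $X'\to\PP^1$ has no section. On the other hand, the generic fibers of
$X'$ and $Z$ are birational smooth projective varieties over $\C(\tau)$, and the second has a rational point. By the Lang--Nishimura
theorem, so does the first. This point extends to a section, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:degeneration}]
By Proposition~\ref{pp:form}, $\Lambda'$ carries a separated rational form $H'$ with seven minimal lines. Define a form on
$\Lambda=\Lambda'\oplus R$ by
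$$H(v,z)=H'(v)+2(\min H')|z|^2.$$
It is separated, and it has the same seven minimal lines. The $56$ curves of Theorem~\ref{th:flop} lie in the fibers of $\phi$ over
$\tau=-1$ and $\tau=\infty$. Therefore $\phi$ factors through $W$, and we obtain a projective morphism $X_H\to\PP^1$.

Each of these two fibers of $\phi$ contains $(64-8)/2=28$ singular points of $Z$. By Theorem~\ref{th:flop}\eqref{th:flop1}, all $56$ of
these points lie on the flopped curves. So $X_H$ is smooth over a small disk around $\tau=\infty$. The flop is an isomorphism in
codimension one and over the punctured disk. It therefore preserves the triviality of the canonical bundle, the monodromy, and the
multiplicities in the central fiber.
\end{proof}

\end{document}
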